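\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath,geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\bsb}{\boldsymbol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CVD}{\hfill$\square$\par\medskip}

\title{Extremality of Hankel-type determinants and\\
generators for integral Drinfeld quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\noindent\textbf{Abstract.} Bosser and Pellarin constructed Drinfeld quasi-modular forms
$E_{j,k}$ as determinants of size $k$. They proved them extremal for $k=1$, and for $k=2$ if
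$q\geq3$. We prove that all of them are extremal if $q\geq 3$, and we compute their depths for
every $q$. We also solve, for every $q$, their problem of finding a minimal set of generators for
the algebra of Drinfeld quasi-modular forms with integral expansions.
\end{small}

\medskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over $\QQ$, the classical quasi-modular forms of level one are generated by three Eisenstein
series. Over $\ZZ$, congruences between these series produce further generators. A related
question, raised by Kaneko and Koike \cite{KK}, concerns the denominators of the \emph{extremal}
forms, those which vanish at infinity to the highest order allowed by their weight and depth.
In \cite{BP4}, Bosser and Pellarin carried both subjects over to Drinfeld quasi-modular forms,
which are the object of the present paper.

Let $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $[i]=\theta^{q^i}-\theta$. We identify forms with
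their expansions in the parameter at infinity $u$, and we write $\ord$ for the order at $u=0$.
Gekeler's forms \cite{Ge}
$$E=u+\cdots,\qquad g=1+\cdots,\qquad h=-u+\cdots$$
are algebraically independent elements of $A[[u]]$, of weights $2,q-1,q+1$ and types $1,0,1$ in
$\ZZ/(q-1)\ZZ$. We put $\Delta=-h^{q-1}$. The space $\tM^{\leq l}_{w,m}$ consists of the elements
of $K[E,g,h]$ of weight $w$ and type $m$ whose \emph{depth}, or degree in $E$, is at most $l$
(see \cite{BP1}). A series is \emph{normalised} if its first non-zero coefficient is $1$. A
non-zero space $\tM^{\leq l}_{w,m}$ contains exactly one normalised form of maximal order, the
\emph{extremal form} $f_{l,w,m}$. Let $\mathcal{E}_{l,m}$ be the set of weights $w$ for which
$f_{l,w,m}$ exists and lies in $A[[u]]$, and let
$$\tM_A=\bigoplus_{w,m}\bigcup_l\bigl(\tM^{\leq l}_{w,m}\cap A[[u]]\bigr).$$
The paper \cite{BP4} is motivated by the following.

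\medskip
\noindent\textbf{Question.} \emph{For which $l$ and $m$ is $\mathcal{E}_{l,m}$ infinite?}

\medskip
\noindent\textbf{Problem} (\cite[Problem 2]{BP4}). \emph{Find a minimal set of generators of the
$A$-algebra $\tM_A$.}

\medskip

Let $(E_{j,1})_{j\in\ZZ}$ be the sequence, in the perfect closure of $K((u))$, determined by
\begin{equation}\label{recE}
E_{0,1}=E,\qquad E_{1,1}=-\frac{gE+h}{[1]},\qquad
[j]E_{j,1}+g^{q^{j-1}}E_{j-1,1}+\Delta^{q^{j-2}}E_{j-2,1}=0 .
\end{equation}
For $j\geq0$ and $k\geq1$, the determinants of Hankel type of \cite{BP4} are
\begin{equation}\label{defE}
E_{j,k}=\frac{1}{B_k}\det\bigl(E_{j+b-a,1}^{q^a}\bigr)_{0\leq a,b<k},\qquad
B_k=\prod_{0\leq i<a<k}(\theta^{q^a}-\theta^{q^i}).
\end{equation}
Put
$$N_k=\frac{q^k-1}{q-1},\qquad w_{j,k}=(q^j+1)N_k,\qquad n_{j,k}=q^j\,\frac{q^{2k}-1}{q^2-1}.$$
The form $E_{j,k}$ lies in $\tM^{\leq N_k}_{w_{j,k},k}$, and \cite[Theorem 1]{BP4} states that
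\begin{equation}\label{known}
E_{j,k}=u^{n_{j,k}}+\cdots\in A[[u]]\qquad(j\geq0,\ k\geq1).
\end{equation}
That theorem also gives, for $j$ large in terms of $q$ and $k$, a lower bound for the depth which
tends to infinity with $k$. Finally, it shows that $E_{j,k}$ is extremal for $k=1$, and for $k=2$
if $q\geq3$; these two cases rest on \cite{BP2} (see also \cite{Pe2} for $k=1$). We shall prove:

\begin{Theorem}\label{th1} Let $j\geq0$ and $k\geq1$.
\begin{enumerate}
\item The depth of $E_{j,k}$ is exactly $N_k$.
\item If $q\geq3$, then $E_{j,k}$ is extremal: $E_{j,k}=f_{N_k,w_{j,k},k}$.
\item If $q=2$, this equality holds for $j\geq k$ and for $(j,k)=(0,1),(1,2)$. It fails for $j=0$
and $k\geq2$.
\item If $q\geq3$ and $j\geq1$, then $E_{j,k}$ is irreducible in $K[E,g,h]$, and
$$f_{l,\,w_{j,k}+w,\,k+m}=E_{j,k}\,f_{l-N_k,w,m}$$
whenever $N_k\leq l\leq q^k-N_k$, $0\leq w<q^j$ and $\tM^{\leq l-N_k}_{w,m}\neq(0)$.
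\end{enumerate}
\end{Theorem}

It is asserted without proof in \cite[after Corollary 2]{BP4} that the depth is smaller than $N_k$
for $k>2$, and this is given as a reason to doubt extremality. Part 1 corrects that assertion. The
only cases in which we do not decide extremality are $q=2$, $k\geq3$, $1\leq j<k$.

In \cite{BP4}, infinite sets $\mathcal{E}_{l,m}$ were found for $l=1$ and, if $q\geq3$, for
$l=q+1$. Theorem \ref{th1} gives such sets for infinitely many depths, whatever $q$ is.

\begin{Corollary}\label{cor} Let $k\geq1$. If $q\geq3$ and $N_k\leq l\leq q^k-N_k$, or if $q=2$
and $l=2^k-1$, then $\mathcal{E}_{l,m}$ is infinite for every type $m$.
\end{Corollary}

To solve the Problem we need a new double sequence. Set $T_{a,0}=T_{0,a}=E_{a,1}$ for $a\geq0$, and
\begin{equation}\label{recT}
T_{a,b}=\frac{1}{[a]}\Bigl(T_{a-1,b-1}^q-g^{q^{a-1}}T_{a-1,b}-\Delta^{q^{a-2}}T_{a-2,b}\Bigr)
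\qquad(a,b\geq1),
\end{equation}
where the last term is omitted if $a=1$. For instance, $T_{1,1}=(E^q-gE_{1,1})/[1]$. By induction,
$T_{a,b}$ has weight $q^a+q^b$, type $1$ and depth $\leq q^{\min(a,b)}$.

\begin{Theorem}\label{th2} The following properties hold for every $q$.
\begin{enumerate}
\item All the forms $T_{a,b}$ lie in $A[[u]]$, and $E_{j,k}=\det(T_{a,j+b})_{0\leq a,b<k}$ for
$j\geq0$ and $k\geq1$.
\item A minimal set of generators of the $A$-algebra $\tM_A$ is
$$\mathcal{G}=\{g\}\cup\{T_{a,a}:a\geq0\}\cup\{T_{a,b}:0\leq a<b,\ b-a\text{ divides }a\}.$$
\end{enumerate}
In particular, $\tM_A$ is not finitely generated.
\end{Theorem}

It was suggested in \cite{BP4} that the integral extremal forms might be a minimal set of
generators. This is not so, since by part 1 each $E_{j,k}$ with $k\geq2$ is a polynomial over
$\FF_q$ in integral forms of smaller weight.

\medskip

\noindent\emph{Remark.} The multiplicity estimates of \cite{Pe1,BP3} are not precise enough to
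detect extremality. We use instead the theory of modular forms modulo a prime of $A$, developed by
Gekeler \cite{Ge} and Vincent \cite{Vi} on the model of Serre and Swinnerton-Dyer. The repeated
division of Frobenius congruences in (\ref{recT}) is in the spirit of Katz's divided congruences
\cite{Ka}, and the bases of Section \ref{sec3} imitate the digit bases of Carlitz (see \cite{Co}).
The resultant argument for part 4 of Theorem \ref{th1} comes from \cite{BP2}.

\section{The forms $T_{a,b}$}\label{sec2}

In this section we prove part 1 of Theorem \ref{th2}. Let $\mathcal{R}=A[t][[u]]$, and let $\tau$
be the continuous $\FF_q[t]$-algebra endomorphism of $\mathcal{R}$ with $\tau\theta=\theta^q$ and
$\tau u=u^q$. For $f\in\mathcal{R}$ and $x\in A$, we write $f(x)$ for $f|_{t=x}$. Pellarin
\cite{Pe1} introduced a series $\bsb{d}\in1+(t-\theta)u\mathcal{R}$ such that
\begin{equation}\label{eqd}
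\bsb{d}=g\,\tau\bsb{d}+(t-\theta^q)\Delta\,\tau^2\bsb{d}.
\end{equation}
By \cite[Lemma 4]{BP4}, the series $\bsb{E}=-h\,\tau\bsb{d}$ satisfies
$(\tau^j\bsb{E})|_{t=\theta}=E_{j,1}$ for all $j\in\ZZ$. Taking $j=b-a$ and raising to the power
$q^a$, we get
\begin{equation}\label{values}
(\tau^b\bsb{E})(\theta^{q^a})=E_{b-a,1}^{q^a}\qquad(a,b\geq0).
\end{equation}
We have $\bsb{d}(\theta)=1$. Equation (\ref{eqd}) then gives $\bsb{d}(\theta^q)=g$ and, by
induction, $\bsb{d}(\theta^{q^i})\in A[g,h]$ for all $i\geq0$. Hence
\begin{equation}\label{negative}
E_{-i,1}^{q^i}=-h\,\bsb{d}(\theta^{q^{i-1}})^q\in hA[g,h]\qquad(i\geq1).
\end{equation}

Let $\mathcal{S}$ be the ring of series $\sum_{a\geq0}x_aF^a$ with $x_a\in A[[u]]$, subject to the
rule $Fx=x^qF$. We consider in $\mathcal{S}$ the Carlitz module and a Drinfeld module of rank two,
$$C_\theta=\theta+F,\qquad \phi_\theta=\theta+gF+\Delta F^2,$$
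and we put $C_P=P(C_\theta)$ and $\phi_P=P(\phi_\theta)$ for $P\in A$. Every $f\in\mathcal{R}$ is
uniquely a sum $\sum f_it^i$, where $f_i\in A[[u]]$ tends $u$-adically to $0$. We set
$$\iota(f)=\sum_{i\geq0}f_iC_\theta^i\in\mathcal{S},$$
the sum converging coefficient by coefficient. The map $\iota$ is left $A[[u]]$-linear. It extends
Anderson's description \cite{An} of the $t$-motive of the Carlitz module.

Put $\pi_a=\prod_{0\leq i<a}(t-\theta^{q^i})$. For $P\in A$ and $a\geq0$ we have
\begin{equation}\label{iota}
\iota(P(t)f)=\iota(f)C_P,\qquad \iota(\pi_a\,\tau^af)=F^a\iota(f).
\end{equation}
The first formula is clear. The second follows by iteration from
$\iota((t-\theta)\tau f)=\sum f_i^q(C_\theta-\theta)C_\theta^i=F\iota(f)$.

The $\pi_a$ form a basis of $A[t]$ over $A$, so $f$ also has a Newton expansion
$f=\sum_a\nabla_a(f)\pi_a$, with $\nabla_a(f)\in A[[u]]$ tending to $0$. Since $\iota(\pi_a)=F^a$,
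\begin{equation}\label{newton}
\iota(f)=\sum_{a\geq0}\nabla_a(f)F^a,\qquad
f(\theta^{q^a})=\sum_{i=0}^a\pi_i(\theta^{q^a})\nabla_i(f).
\end{equation}
In particular, the constant term of $\iota(f)$ is $f(\theta)$. The next lemma is a formal version of
the Tate uniformisation of $\phi$ \cite{Dr}.

\begin{Lemma}\label{tate}
The series $\Phi=\iota(\bsb{d})$ has constant term $1$, so it is invertible in $\mathcal{S}$. We have
$\phi_P\Phi=\Phi C_P$ for all $P\in A$.
\end{Lemma}

\noindent\emph{Proof.} The constant term is $\bsb{d}(\theta)=1$. It is enough to treat $P=\theta$.
By (\ref{iota}) and (\ref{eqd}),
$$\phi_\theta\Phi=\iota\bigl(\theta\bsb{d}+g\pi_1\tau\bsb{d}+\Delta\pi_2\tau^2\bsb{d}\bigr)
=\iota(t\bsb{d})=\Phi C_\theta .$$
\CVD

\begin{Proposition}\label{series}
For $b\geq0$, put $\mathcal{T}_b=\iota(\tau^b\bsb{E})\Phi^{-1}\in\mathcal{S}$. Then
$\mathcal{T}_b=\sum_{a\geq0}T_{a,b}F^a$.
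\end{Proposition}

\noindent\emph{Proof.} Write $\mathcal{T}_b=\sum_a T'_{a,b}F^a$. By (\ref{values}),
$T'_{0,b}=E_{b,1}$. Lemma \ref{tate} and (\ref{iota}) give
\begin{equation}\label{action}
\mathcal{T}_b\,\phi_P=\iota\bigl(P(t)\,\tau^b\bsb{E}\bigr)\Phi^{-1}\qquad(P\in A).
\end{equation}
Taking $P=\theta$, and using (\ref{iota}) and $\bsb{E}=-h\tau\bsb{d}$, we find
$$\mathcal{T}_b\,\phi_\theta-\theta\mathcal{T}_b=\iota\bigl((t-\theta)\tau^b\bsb{E}\bigr)\Phi^{-1}=
\begin{cases}-hF&\text{if }b=0,\\ F\mathcal{T}_{b-1}&\text{if }b\geq1.\end{cases}$$
For $a\geq1$, the coefficient of $F^a$ on the left is
$[a]T'_{a,b}+g^{q^{a-1}}T'_{a-1,b}+\Delta^{q^{a-2}}T'_{a-2,b}$, with no last term if $a=1$. For
$b=0$ we recover (\ref{recE}), so that $T'_{a,0}=E_{a,1}$. For $b\geq1$ we recover (\ref{recT}).\CVD

\noindent\emph{Proof of Theorem \ref{th2}, part 1.} Proposition \ref{series} shows that
$T_{a,b}\in A[[u]]$. Write $\Phi=\sum\Phi_iF^i$. The identity
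$\iota(\tau^b\bsb{E})=\mathcal{T}_b\Phi$ reads
$$\nabla_a(\tau^b\bsb{E})=T_{a,b}+\sum_{i<a}\Phi_{a-i}^{q^i}T_{i,b}.$$
Combine this with (\ref{newton}) and (\ref{values}). The matrix in (\ref{defE}) is then obtained
from $(T_{a,j+b})_{0\leq a,b<k}$ by left multiplication with a lower triangular matrix whose
diagonal entries are the $\pi_a(\theta^{q^a})$. The product of these entries is $B_k$.\CVD

\section{Integral forms modulo a prime}\label{sec3}

Let $\gp\in A$ be monic and irreducible of degree $d$. Put $Q=q^d$ and $\FF_\gp=A/\gp A$, and let
$A_\gp\subset K$ be the local ring at $\gp$. We use two different reductions. For
$f\in A_\gp[[u]]$, we denote by $\overline{f}\in\FF_\gp[[u]]$ the reduction of the series. For a
polynomial $f\in A[E,g,h]$, we denote by $\widetilde{f}$ its image in the polynomial ring
$\FF_\gp[E,g,h]$, in which $E,g,h$ are indeterminates.

Put $L_i=[i][i-1]\cdots[1]$, with $L_0=1$. By (\ref{recE}),
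\begin{equation}\label{gihi}
(-1)^iL_iE_{i,1}=g_iE+h_i\qquad(i\geq0),
\end{equation}
where $g_i,h_i\in A[g,h]$ have weights $q^i-1$ and $q^i+1$. Both sequences satisfy
$y_i=g^{q^{i-1}}y_{i-1}-[i-1]\Delta^{q^{i-2}}y_{i-2}$, with $(g_0,g_1)=(1,g)$ and $(h_0,h_1)=(0,h)$.
Thus $g_i$ is the normalised Eisenstein series of \cite[Proposition 6.9]{Ge}. As in
\cite[Section 2.1]{BP2}, induction gives
\begin{equation}\label{modh}
g_i\equiv g^{N_i},\quad h_i\equiv0\pmod h,\qquad
g_ih_{i+1}-g_{i+1}h_i=(-1)^iL_ih^{q^i}.
\end{equation}
Since $\gp\nmid L_{d-1}$, the polynomials $\widetilde{g}_d$ and $\widetilde{h}_d$ are
\emph{coprime}. We choose a set $\mathcal{B}$ of monomials in $g,h$ which gives a basis of the
finite-dimensional space $\FF_\gp[g,h]/(\widetilde{g}_d,\widetilde{h}_d)$.

To $\gp$ we attach the following elements of $\mathcal{G}$:
$$U_{2r}=T_{rd,rd},\qquad U_{2r+1}=T_{rd,(r+1)d}\qquad(r\geq0).$$
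Their weights are $\lambda_{2r}=2Q^r$ and $\lambda_{2r+1}=(Q+1)Q^r$, so that
\begin{equation}\label{lambda}
\lambda_s<\lambda_{s+1}<\lambda_{s+2}=Q\lambda_s\qquad(s\geq0).
\end{equation}
For $n=\sum n_sQ^s$ with $0\leq n_s<Q$, put $U^{(n)}=\prod_sU_s^{n_s}$. Finally, let $\tM_w$ be the
part of weight $w$ of $K[E,g,h]$, all types being taken together.

\begin{Theorem}\label{local}
The products $\beta g_d^iU^{(n)}$ of weight $w$, with $\beta\in\mathcal{B}$ and $i,n\geq0$, form a
basis of the $A_\gp$-module $\tM_w\cap A_\gp[[u]]$.
\end{Theorem}

In Section \ref{sub1} we recall Gekeler's description of modular forms modulo $\gp$ and deduce a
bound for orders of vanishing. In Section \ref{sub2} we find the leading term of $\overline{U}_s$.
Theorem \ref{local} is proved in Section \ref{sub3}.

\subsection{A multiplicity estimate}\label{sub1}

By \cite[Theorem 12.1]{Ge}, \emph{the kernel of the $u$-expansion map
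$\FF_\gp[g,h]\rightarrow\FF_\gp[[u]]$ is generated by $\widetilde{g}_d-1$.} As $\gp$ divides $L_d$
and $E_{d,1}$ lies in $A[[u]]$, this theorem and (\ref{gihi}) give the known congruences
(cf.\ \cite{Vi})
\begin{equation}\label{Ebar}
\overline{g}_d=1,\qquad\overline{E}=-\overline{h}_d .
\end{equation}
Distinct monomials in $g,h$ of the same weight have distinct orders. Hence a non-zero polynomial
$R$ in $g,h$, homogeneous of weight $v$ and with coefficients in $K$ or in $\FF_\gp$, satisfies
\begin{equation}\label{valence}
(q+1)\ord R\leq v,
\end{equation}
with equality only if $R$ is a scalar multiple of a power of $h$.

\begin{Proposition}\label{estimate}
Let $f\in\tM_w$ be non-zero and of depth $\leq l$. For every $d\geq1$ such that $w\leq q^d$, we have
$$(q+1)\ord f\leq w+l(q^d-1).$$
\end{Proposition}

\noindent\emph{Proof.} Choose $\gp$ of degree $d$. After scaling, $f=\sum_{i\leq l}f_iE^i$ with
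$f_i\in A[g,h]$ and $\widetilde{f}\neq0$. The polynomial
$$R=\sum_{i=0}^lf_i\,(-h_d)^ig_d^{l-i}\in A[g,h]$$
is homogeneous of weight $w+l(Q-1)$, and $\overline{R}=\overline{f}$ by (\ref{Ebar}).

Suppose that $\widetilde{R}=0$. Then $\widetilde{f}$ vanishes at
$E=-\widetilde{h}_d/\widetilde{g}_d$. Since $\widetilde{g}_d$ and $\widetilde{h}_d$ are coprime,
Gauss's lemma shows that $\widetilde{g}_dE+\widetilde{h}_d$ divides $\widetilde{f}$ in
$\FF_\gp[E,g,h]$. This is impossible, because that divisor has weight $Q+1>w$. So
$\widetilde{R}\neq0$, and we conclude by (\ref{valence}) and $\ord f\leq\ord\overline{f}$.\CVD

\subsection{The filtration of the forms $U_s$}\label{sub2}

Let $\mathcal{M}$ be the image of $\FF_\gp[g,h]$ in $\FF_\gp[[u]]$. The \emph{filtration}
$\delta(x)$ of $x\in\mathcal{M}$ is the least $v$ such that $x$ is the image of a polynomial all of
whose monomials have weight $\leq v$. We put $\delta(0)=-\infty$. Clearly
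$\delta(xy)\leq\delta(x)+\delta(y)$ and $\delta(x+y)\leq\max(\delta(x),\delta(y))$. By (\ref{Ebar}),
$\overline{E}\in\mathcal{M}$ and $\delta(\overline{E})\leq Q+1$.

The part of highest weight of a multiple of $\widetilde{g}_d-1$ is a multiple of $\widetilde{g}_d$.
Gekeler's theorem therefore implies:
\begin{itemize}
\item[$(*)$] \emph{If $R\in\FF_\gp[g,h]$ is homogeneous of weight $v$ and its image has filtration
$<v$, then $\widetilde{g}_d$ divides $R$.}
\end{itemize}

\begin{Lemma}\label{leading}
For all $s\geq0$ we have $\overline{U}_s\in\mathcal{M}$ and
$$\delta\bigl(\overline{U}_s-\overline{E}^{\,Q^s}\bigr)<(Q+1)Q^s=\delta(\overline{U}_s).$$
\end{Lemma}

\noindent\emph{Proof.} We begin with a congruence for the forms $T_{a,b}$. The roots of $\gp(t)$ in
$\FF_\gp$ are the classes of $\theta,\theta^q,\ldots,\theta^{q^{d-1}}$, so
$\gp(t)\equiv\pi_d\pmod\gp$. By (\ref{iota}) and (\ref{action}),
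$$C_\gp\equiv F^d,\qquad\mathcal{T}_{b+d}\,\phi_\gp\equiv F^d\,\mathcal{T}_b\pmod\gp\qquad(b\geq0).$$
Write $\phi_\gp=\sum_i\ell_iF^i$, where $\ell_i\in A[g,h]$ is homogeneous of weight $q^i-1$. By
Lemma \ref{tate}, $\phi_\gp\equiv\Phi F^d\Phi^{-1}$, so $\overline{\ell}_i=0$ for $i<d$ and
$\overline{\ell}_d=1$. Comparing the coefficients of $F^{a+d}$, we obtain
\begin{equation}\label{frob}
\overline{T}_{a,b+d}=\overline{T}_{a,b}^{\,Q}
-\sum_{0\leq c<a}\overline{\ell}_{a+d-c}^{\,q^c}\,\overline{T}_{c,b+d}\qquad(a,b\geq0).
\end{equation}
For $a=0$ this says that $\overline{E}_{b+d,1}=\overline{E}_{b,1}^{\,Q}$. If $a<d$, then
$\gp\nmid L_a$, and (\ref{gihi}) shows that $\overline{E}_{a,1}$ lies in $\mathcal{M}$ with filtration
at most $q^a+Q\leq(Q+1)q^a$. These two facts give
\begin{equation}\label{base}
\overline{E}_{a,1}\in\mathcal{M},\qquad\delta(\overline{E}_{a,1})\leq(Q+1)q^a\qquad(a\geq0).
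\end{equation}

We claim that for all $a,r\geq0$,
\begin{equation}\label{claim}
\overline{T}_{a,rd}\in\mathcal{M},\qquad
\delta\bigl(\overline{T}_{a,rd}-\overline{E}_{a,1}^{\,Q^r}\bigr)<(Q+1)q^aQ^r .
\end{equation}
Note that (\ref{claim}) and (\ref{base}) imply $\delta(\overline{T}_{a,rd})\leq(Q+1)q^aQ^r$. We use
induction on $r$ and, for fixed $r$, on $a$. For $r=0$ the difference is zero. For $r\geq1$, apply
(\ref{frob}) with $b=(r-1)d$. By the induction hypothesis on $r$, the first term on the right differs
from $\overline{E}_{a,1}^{\,Q^r}$ by an element of $\mathcal{M}$ of filtration $<(Q+1)q^aQ^r$. By the
hypothesis on $a$, the term of index $c$ lies in $\mathcal{M}$ and has filtration at most
$$(Qq^a-q^c)+(Q+1)q^cQ^r<Qq^a+(Q+1)q^{a-1}Q^r\leq(Q+1)q^aQ^r.$$
The last inequality holds because $Qq\leq(Q+1)(q-1)Q^r$. This proves (\ref{claim}).

Now $U_s=T_{r'd,rd}$ with $r'+r=s$, and $\overline{E}_{r'd,1}=\overline{E}^{\,Q^{r'}}$. Thus
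(\ref{claim}) gives the inequality of the lemma. The equality follows from (\ref{Ebar}) and $(*)$,
since $\widetilde{g}_d$ divides no power of $\widetilde{h}_d$.\CVD

\subsection{Proof of Theorem \ref{local}}\label{sub3}

We first show that the series $\overline{\beta}\,\overline{U^{(n)}}$, for $\beta\in\mathcal{B}$ and
$n\geq0$, are linearly independent over $\FF_\gp$. Lemma \ref{leading} gives
\begin{equation}\label{digits}
\delta\bigl(\overline{U^{(n)}}-(-\overline{h}_d)^n\bigr)<(Q+1)n .
\end{equation}
Suppose that $\sum c_{\beta,n}\overline{\beta}\,\overline{U^{(n)}}=0$ is a non-trivial relation. Let
$w(\beta)$ be the weight of $\beta$, and let $v$ be the largest value of $w(\beta)+(Q+1)n$ with
$c_{\beta,n}\neq0$. By (\ref{digits}) and $(*)$, $\widetilde{g}_d$ divides
$$\sum_{w(\beta)+(Q+1)n=v}c_{\beta,n}\,\beta\,(-\widetilde{h}_d)^n .$$
By coprimality, this remains true after we cancel the least power of $\widetilde{h}_d$ which occurs.
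We then obtain a non-trivial relation between the elements of $\mathcal{B}$ modulo
$(\widetilde{g}_d,\widetilde{h}_d)$, a contradiction.

For a product $\beta g_d^iU^{(n)}$ of weight $w$, the exponent $i$ is determined by $(\beta,n)$. As
$\overline{g}_d=1$, these products have linearly independent reductions.

Next we count them. Since $\widetilde{g}_d$ and $\widetilde{h}_d$ are coprime,
$$\sum_{\beta\in\mathcal{B}}X^{w(\beta)}=\frac{(1-X^{Q-1})(1-X^{Q+1})}{(1-X^{q-1})(1-X^{q+1})}.$$
The powers of $g_d$ contribute the factor $1/(1-X^{Q-1})$. By (\ref{lambda}), the forms $U^{(n)}$
contribute
$$\prod_{s\geq0}\frac{1-X^{Q\lambda_s}}{1-X^{\lambda_s}}
=\prod_{s\geq0}\frac{1-X^{\lambda_{s+2}}}{1-X^{\lambda_s}}=\frac{1}{(1-X^2)(1-X^{Q+1})}.$$
The product of the three series is
$$\frac{1}{(1-X^2)(1-X^{q-1})(1-X^{q+1})}=\sum_{w\geq0}(\dim_K\tM_w)X^w .$$

So we have $\dim_K\tM_w$ elements of $\tM_w\cap A_\gp[[u]]$ with independent reductions. They form
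a basis of $\tM_w$ over $K$. Suppose that an element of $\tM_w\cap A_\gp[[u]]$ had a coordinate
outside $A_\gp$. Multiplying it by the least power of $\gp$ which clears the denominators, we would
get a non-trivial relation between the reductions. Hence all its coordinates lie in $A_\gp$.\CVD

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\noindent\emph{Proof of Theorem \ref{th1}, part 1.} We reduce (\ref{defE}) modulo $h$ in $K[E,g,h]$.
By (\ref{negative}), (\ref{gihi}) and (\ref{modh}), the entry of index $(a,b)$ becomes
$$\pm\bigl(g^{N_{j+b-a}}E/L_{j+b-a}\bigr)^{q^a}\quad\text{if }j+b\geq a,\qquad 0\quad\text{otherwise.}$$
All the terms of the determinant have the same weight. So $B_kE_{j,k}\equiv c\,g^eE^{N_k}\pmod h$
for some $e\geq0$, where
$$c=\sum_\sigma\pm\prod_{a=0}^{k-1}L_{j+\sigma(a)-a}^{-q^a}$$
and $\sigma$ runs over the permutations of $\{0,\ldots,k-1\}$ with $j+\sigma(a)\geq a$ for all $a$.

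The $\theta$-adic valuation of $L_i$ is $i$, so the term of index $\sigma$ has valuation
$-\sum_aq^a(j+\sigma(a)-a)$. By the rearrangement inequality, this is minimal for the identity and
for no other $\sigma$. Hence $c\neq0$, and the depth is at least $N_k$. It is at most $N_k$, because
the entries of row $a$ have depth $\leq q^a$. We have also shown that \emph{$h$ does not divide
$E_{j,k}$}.

\medskip
\noindent\emph{Part 2.} We have the identity
\begin{equation}\label{equality}
(q+1)n_{j,k}=q^j(q^k+1)N_k=w_{j,k}+N_k(q^{j+k}-1).
\end{equation}
By (\ref{known}) and Proposition \ref{estimate} with $d=j+k$, the form $E_{j,k}$ is therefore extremal
as soon as
\begin{equation}\label{condition}
w_{j,k}\leq q^{j+k}.
\end{equation}
If $q\geq3$, then $q^j+1\leq(q-1)q^j$, and (\ref{condition}) holds for all $j$ and $k$.

\medskip
\noindent\emph{Part 3.} Let $q=2$, so that there is only one type. Condition (\ref{condition}) reads
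$2^k\leq2^j+1$. This covers $j\geq k$ and $(j,k)=(0,1)$.

For $(j,k)=(1,2)$, we must show that a non-zero form $f$ of weight $9$ and depth $\leq3$ has order at
most $10$. We apply Theorem \ref{local} with $\gp=\theta$, for which $g_d=g$ and $\mathcal{B}=\{1\}$.
The forms $U_0,\ldots,U_4$ have weights $2,3,4,6,8$ and depths at most $1,1,2,2,4$, and $U_5$ has
weight $12$. After scaling, we can write
$$f=\sum_{n\in\{0,1,\ldots,10,16\}}c_n\,g^{i_n}U^{(n)},\qquad c_n\in A_\gp,\qquad\overline{f}\neq0 .$$
Only the terms $U^{(7)}=T_{0,0}T_{0,1}T_{1,1}$ and $gU^{(16)}=gT_{2,2}$ can involve $E^4$. By
(\ref{recT}), their coefficients of $E^4$ are $g/[1]^2$ and $g/([1]^2[2])$. Since $f$ has depth
$\leq3$, we get $c_{16}=[2]c_7$, which is divisible by $\theta$. By (\ref{digits}),
$\delta(\overline{f})\leq30$. As $\overline{g}=1$, the series $\overline{f}$ is a non-zero polynomial
of degree $\leq10$ in $\overline{h}$. Hence $\ord f\leq\ord\overline{f}\leq10$.

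Finally, let $j=0$ and $k\geq2$, and put $l=2^k-1\geq3$. Then $w_{0,k}=2l$ and $n_{0,k}=l(l+2)/3$.
Every form of weight $2l$ has depth $\leq l$. The dimension of $\tM_{2l}$ is the number of partitions
of $2l$ into parts $1,2,3$, which is the integer nearest to
$$\frac{(2l+3)^2}{12}=n_{0,k}+\frac l3+\frac34\geq n_{0,k}+\frac74 .$$
This dimension is thus at least $n_{0,k}+2$, and some non-zero form of $\tM_{2l}$ has order
$>n_{0,k}$.

\medskip
\noindent\emph{Part 4.} Suppose that $E_{j,k}=f_1f_2$ with non-constant factors. They are homogeneous
for the weight. Let $w_i$ and $l_i$ be their weights and depths, and put $d=j+k$. Proposition
\ref{estimate} applies to both factors. By (\ref{equality}), the sum of the two resulting inequalities
is an equality, so
$$(q+1)\ord f_i=w_i+l_i(q^d-1)\qquad(i=1,2).$$
Since $j\geq1$ and $q\geq3$, we have $w_{j,k}<q^{d-1}(q+1)/(q-1)\leq2q^{d-1}$. We may therefore assume
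that $w_1\leq q^{d-1}$. Proposition \ref{estimate}, with $d-1$ in place of $d$, now forces $l_1=0$.
Then $f_1$ gives equality in (\ref{valence}), so $h$ divides $f_1$. This contradicts the proof of
part 1. Hence $E_{j,k}$ is irreducible.

Now let $l,w,m$ be as in the statement, and let $f=f_{l,w_{j,k}+w,k+m}$. Its space contains
$E_{j,k}f_{l-N_k,w,m}$, so $\ord f\geq n_{j,k}$. Suppose that $E_{j,k}$ does not divide $f$. Then the
resultant $R\in K[g,h]$ of $E_{j,k}$ and $f$ with respect to $E$ is non-zero. It lies in the ideal
$(E_{j,k},f)$, so $\ord R\geq n_{j,k}$. If $l'\leq l$ is the depth of $f$, then $R$ is homogeneous of
weight
\begin{align*}
l'w_{j,k}+N_k(w_{j,k}+w)-2l'N_k&=N_k\bigl(l'(q^j-1)+(q^j+1)N_k+w\bigr)\\
&\leq N_k\bigl(q^j(l+N_k)-(l-N_k)+w\bigr)\\
&<N_k(q^{j+k}+q^j)=(q+1)n_{j,k}.
\end{align*}
This contradicts (\ref{valence}). Thus $f=E_{j,k}f'$, and $f'\in\tM^{\leq l-N_k}_{w,m}$ by part 1.
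Since $f$ is normalised and of maximal order, so is $f'$.\CVD

\noindent\emph{Proof of Corollary \ref{cor}.} For $q=2$, use part 3 of Theorem \ref{th1} with
$j\geq k$. For $q\geq3$, choose $m'\equiv m-k\pmod{q-1}$ with $0\leq m'\leq q-2$, and put
$a=\min(m',l-N_k)$. Among the monomials of type $m'$ and depth $\leq l-N_k$, the monomial
$E^ah^{m'-a}$ is the only one of least weight. If $w$ is that weight, we thus have
$f_{l-N_k,w,m'}=\pm E^ah^{m'-a}\in A[[u]]$. By part 4, $w_{j,k}+w\in\mathcal{E}_{l,m}$ for all $j\geq1$
such that $q^j>w$.\CVD

\noindent\emph{Proof of Theorem \ref{th2}, part 2.} By part 1, $A[\mathcal{G}]\subset\tM_A$. The
algebra $A[\mathcal{G}]$ contains $g$ and $h=-[1]T_{0,1}-gT_{0,0}$. It also contains the forms $U_s$
attached to any prime. Let $f\in\tM_A$. By Theorem \ref{local}, the ideal
$\{c\in A:cf\in A[\mathcal{G}]\}$ is contained in no maximal ideal of $A$. Hence
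$f\in A[\mathcal{G}]$, and $\mathcal{G}$ generates $\tM_A$.

No two elements of $\mathcal{G}$ have both the same weight and the same type. To prove minimality, it
is therefore enough to show that no element of $\mathcal{G}$ is a polynomial over $A$ in elements of
$\tM_A$ of smaller weight. For $g$ and $T_{0,0}=E$, this is already true over $K$. Every other element
of $\mathcal{G}$ is a form $U_s$ with $s\geq1$, for a prime of degree $1$ in the case of $T_{a,a}$, and
of degree $b-a$ in the case of $T_{a,b}$ with $a<b$.

Suppose that $U_s$ is such a polynomial. By Theorem \ref{local} and (\ref{lambda}), it is an
$A_\gp$-linear combination of monomials of weight $\lambda_s$ in $g,h,U_0,\ldots,U_{s-1}$. By Lemma
\ref{leading} and (\ref{lambda}), the ratios
$$\rho_i=\frac{\delta(\overline{U}_i)}{\lambda_i}=\frac{(Q+1)Q^i}{\lambda_i}$$
exceed $1$ and increase strictly with $i$. For $g$ and $h$, the ratio of filtration to weight is at
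most $1$. It follows that
$\delta(\overline{U}_s)\leq\rho_{s-1}\lambda_s<\rho_s\lambda_s=\delta(\overline{U}_s)$, which is
absurd.

So $\mathcal{G}$ is minimal. If $\tM_A$ were finitely generated, a finite subset of the infinite set
$\mathcal{G}$ would generate it, contrary to minimality.\CVD

\end{document}
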